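\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{A Short Proof of the Traveling Salesman Bound\\ for Points in the Unit Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider $n$ points in $[0,1]^k$, where $k\ge3$. Balogh, Clemen and Dumitrescu proved that
some tour $H$ through them satisfies $\left(\sum_{e\in H}|e|^k\right)^{1/k}\le c_k$, with
$c_k=3\sqrt5\left(\frac23\right)^{1/k}\sqrt k$ or $c_k=2.91\sqrt k\,(1+o_k(1))$, and Gordeev
lowered this to $c_k=(2\mathrm{e}(k+1))^{1/k}\sqrt k$. We give a proof, less than a page long,
that $c_k=(4k+2)^{1/k}\sqrt k$ suffices. It regards the directed edges of a tour as vectors
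in $\RR^{2k}$ and uses a single exchange of two edges. An independent short argument, which
sorts the points along a Peano zigzag, attains both bounds of Balogh, Clemen and Dumitrescu
in $O(n\log n)$ time.
\end{abstract}

\section{Introduction} \label{sec:intro}

However many points are placed in the unit square, they can be visited by a tour whose squared
edge lengths add up to at most $4$; see Newman~\cite[Problem~57]{New82}. Meir~\cite{Mei87} asked
for an analogue in dimension $k$, with $k$-th powers in place of squares.

We write $x\cdot y$ for the dot product and $|e|=|x-y|$ for the Euclidean length of an edge $e=xy$.
As in~\cite{BCD24}, the \emph{unscaled} and \emph{scaled} costs of a graph $G$ with vertices in
$\RR^k$ are
\[ S_k(G)=\sum_{e\in G}|e|^k \quad\text{and}\quad s_k(G)=S_k(G)^{1/k}. \]
A \emph{tour} is a Hamiltonian cycle; a tour of two points uses the same segment twice.
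Let $s_k^{\texttt{HC}}(n)$ be the supremum, over $n$-element sets $X\subseteq[0,1]^k$, of the least
scaled cost of a tour through $X$, and let $s_k^{\texttt{HC}}=\sup_{n\ge2}s_k^{\texttt{HC}}(n)$.

The two ends of a main diagonal give $s_k^{\texttt{HC}}\ge2^{1/k}\sqrt k$. Bollob\'as and
Meir~\cite{BM92} conjectured that equality holds, and proved
$s_k^{\texttt{HC}}\le9\left(\frac23\right)^{1/k}\sqrt k$. Our subject is the following improvement,
which combines Theorems~1.3 and~1.6 of~\cite{BCD24}.

\begin{theorem} \label{thm:bcd} {\rm (Balogh, Clemen and Dumitrescu~\cite{BCD24})}.
\begin{itemize} \itemsep 1pt
\item[{\rm (i)}] $s_3^{\texttt{HC}}(n)\ge2^{7/6}$ for all $n\ge4$, and some four-point set has
  this cost.
\item[{\rm (ii)}] For $k\ge3$, any $n\ge2$ points in $[0,1]^k$ have a tour $H$ with
  $s_k(H)\le3\sqrt5\left(\frac23\right)^{1/k}\sqrt k$.
\item[{\rm (iii)}] Such a tour can be found in subquadratic time, and within a constant factor of
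  the time needed to find a minimum spanning tree (MST) of the points.
\item[{\rm (iv)}] $s_k^{\texttt{HC}}\le2.91\sqrt k\,(1+o_k(1))$.
\end{itemize}
\end{theorem}

\paragraph{Background and related work.}
The upper bounds in~\cite{BCD24,BM92} come from placing disjoint balls on the edges of an MST and
then finding a tour in the cube of that tree, at the price of a factor of about $3$ in the scaled
cost. For item~(iv), this is combined with a greedy phase and with estimates for separated sets
at many scales.

Gordeev~\cite{Gor26} dispensed with the tree. He took a tour minimizing the sum of \emph{squared}
lengths, allowed the balls to overlap a bounded number of times, and counted only the half of each
ball that faces the center of the cube. This gave $S_k(H)\le2\mathrm{e}(k+1)k^{k/2}$. To control the
overlap he used two reconnections of four edges, the bimedian formula for a tetrahedron, and a
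centroid inequality for the edge midpoints, and then optimized the radii of the balls. He also
applied Rankin's bound on pairwise obtuse vectors~\cite{Ran55} to the midpoints, both for matchings
and, with a weaker outcome, for tours. By a longer argument he obtained tours with
$S_k(H)\le(2+o_k(1))k^{k/2}$.

Another way to build a tour is to follow a space-filling curve, as proposed by Bartholdi and
Platzman~\cite{BP82}; Gao and Steele~\cite{GS94} studied the sums of squares for such tours in the
plane. Any curve that fills $[0,1]^k$ and is H\"older continuous with exponent $1/k$ gives a bound
on $S_k$ independent of $n$. In fact, once Hilbert's curve has been constructed in dimension $k$,
its known H\"older constant $2\sqrt{k+3}$ (see~\cite[Section~2]{HO16}) is small enough for
items~(ii) and~(iv). We do not use this fact.

\paragraph{Our results.}
The first result is stronger than items~(ii) and~(iv), and also improves Gordeev's factor
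$2\mathrm{e}(k+1)$.

\begin{theorem} \label{thm:main}
Let $X$ consist of $n\ge2$ points in $[0,1]^k$, and let $H$ be a tour through $X$ that minimizes
$\sum_{e\in H}|e|^2$. Then
\[ S_k(H)\le(4k+2)\,k^{k/2}. \]
In particular, $s_k^{\texttt{HC}}\le2.42\sqrt k$ for all $k\ge3$, and
$s_k^{\texttt{HC}}=\sqrt k\,(1+o_k(1))$.
\end{theorem}

The choice of the tour, the use of bounded overlap, and the half-ball count are Gordeev's.
The new step is Lemma~\ref{lem:overlap}, in which an edge is represented by the ordered pair of its
endpoints, a vector in $\RR^{2k}$, instead of by its midpoint. The ordinary two-edge exchange
(the $2$-opt move~\cite{Cro58}) then says directly that these vectors are pairwise obtuse for the
edges whose balls contain the origin. This one observation replaces the four-edge reconnections,
the bimedian formula, the centroid inequality and the optimization of radii.

Theorem~\ref{thm:main} does not come with a fast algorithm. For item~(iii) we prove the following.

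\begin{theorem} \label{thm:fast}
Fix $k\ge3$. Given $n\ge2$ points in $[0,1]^k$, a tour $H$ through them with
\[ s_k(H)\le\tfrac83\cdot5^{1/k}\sqrt k \]
can be computed in $O(n\log n)$ time on a real RAM, and in $O(n)$ time if the floor function is
available.
\end{theorem}

The method here is the classical space-filling one. We use a finite stage of Peano's
curve~\cite{Pea90}, whose construction takes a few lines in any dimension. The proofs of the two
theorems are independent and self-contained, and Theorem~\ref{thm:fast} by itself implies all of
items~(ii)--(iv).

\section{Hamiltonian cycles: upper and lower bounds} \label{sec:bounds}

\subsection{The lower bound for $k=3$}

For Theorem~\ref{thm:bcd}\,(i) we keep the example of~\cite{BCD24}. The points $(0,0,0)$, $(0,1,1)$,
$(1,0,1)$, $(1,1,0)$ are at mutual distance $\sqrt2$, so each of their tours has scaled cost
$(4\cdot2^{3/2})^{1/3}=2^{7/6}$. If $n>4$, put the remaining points in the cube within distance
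$\eps$ of the origin. A tour must leave each of the four clusters, so it has four edges of length at
least $\sqrt2-\eps$. Now let $\eps\to0$. \qed

\subsection{The upper bound for every $k$}

We begin with a classical fact and its standard proof.

\begin{lemma} \label{lem:obtuse} {\rm (Rankin~\cite{Ran55})}.
If $v_1,\ldots,v_r\in\RR^d$ satisfy $v_i\cdot v_j<0$ for all $i\ne j$, then $r\le d+1$.
\end{lemma}
\begin{proof}
If $r\ge d+2$, there are reals $\lambda_i$, not all zero, with $\sum\lambda_iv_i=0$ and
$\sum\lambda_i=0$. Both signs occur among them. The vectors $\sum_{\lambda_i>0}\lambda_iv_i$ and
$\sum_{\lambda_j<0}|\lambda_j|v_j$ are then equal and have negative dot product, which is
impossible.
\end{proof}

Let $H$ be the tour in Theorem~\ref{thm:main}, and fix a direction of travel. For an edge $e=ab$
of $H$, let
\[ B_e=\{p\in\RR^k \colon (a-p)\cdot(b-p)<0\} \]
be the open ball with diameter $ab$.

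\begin{lemma} \label{lem:overlap}
Every point of $\RR^k$ lies in $B_e$ for at most $2k+1$ edges $e$ of $H$.
\end{lemma}
\begin{proof}
Translate so that the point is the origin; it then lies in $B_{ab}$ exactly when $a\cdot b<0$.
Let $ab$ and $cd$ be two distinct such edges, both written in the direction of travel. Reversing the
part of $H$ from $b$ to $c$ gives a tour with $ac,bd$ in place of $ab,cd$. By minimality,
\[ |a-b|^2+|c-d|^2\le|a-c|^2+|b-d|^2. \]
(If $b=c$ or $d=a$, the two sides are identical.) Expanding the squares, we get
\[ a\cdot c+b\cdot d\le a\cdot b+c\cdot d<0. \]
The left side is the dot product of $(a,b)$ and $(c,d)$ in $\RR^{2k}$. Apply
Lemma~\ref{lem:obtuse} in dimension $2k$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Center the cube at the origin, and let $B$ be the open ball of radius $R=\sqrt k/2$ about the origin.
Let $e=ab$ be an edge of $H$ with midpoint $m$. For any two opposite points $m\pm z$ of $B_e$, the
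parallelogram law gives
\[ |m+z|^2+|m-z|^2=2|m|^2+2|z|^2<2|m|^2+\tfrac12|e|^2=|a|^2+|b|^2\le2R^2, \]
so at least one of them is in $B$. Hence at least half of the volume of $B_e$ lies in $B$.
By Lemma~\ref{lem:overlap},
\[ \sum_{e\in H}\left(\frac{|e|}{\sqrt k}\right)^k=\sum_{e\in H}\frac{\vol(B_e)}{\vol(B)}
   \le2\sum_{e\in H}\frac{\vol(B_e\cap B)}{\vol(B)}\le2(2k+1), \]
which is the required bound. The last two assertions hold because $(4k+2)^{1/k}$ decreases to $1$,
$14^{1/3}<2.42$, and $s_k^{\texttt{HC}}\ge\sqrt k$. \qed

\medskip
Since $2.42$ is less than both $2.91$ and $3\sqrt5\cdot\frac23$, items~(ii) and~(iv) of
Theorem~\ref{thm:bcd} follow.

\section{Hamiltonian cycles: a fast construction} \label{sec:fast}

In this section we prove Theorem~\ref{thm:fast} and deduce Theorem~\ref{thm:bcd}\,(iii).

\subsection{Preparation: chains of boxes}

A \emph{chain} is a sequence of closed axis-parallel boxes, each with a directed main diagonal that
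starts where the previous diagonal ends. Thus consecutive boxes intersect. Let $C_0$ consist of
$[0,1]^k$ with any main diagonal. To pass from $C_j$ to $C_{j+1}$, cut every box into three equal
slabs perpendicular to coordinate axis number $1+(j\bmod k)$. Listing that coordinate first, write
the diagonal of the box as $(s,u)\to(s+3\delta,v)$, where $u,v\in\RR^{k-1}$ and $\delta$ may be
negative. Replace it by the zigzag
\[ (s,u)\to(s+\delta,v)\to(s+2\delta,u)\to(s+3\delta,v). \]
Its three segments are main diagonals of the three slabs, and its ends are those of the old diagonal.
So $C_j$ is a chain of $3^j$ congruent boxes tiling the cube. If we number the boxes from $0$, then
box $p$ of $C_j$ is the union of boxes $3p$, $3p+1$, $3p+2$ of $C_{j+1}$.

\begin{lemma} \label{lem:diam}
The boxes of $C_j$ have diameter at most $\frac43\sqrt k\cdot3^{-j/k}$.
\end{lemma}
\begin{proof}
Write $j/k=q-\theta$, with $q$ an integer and $0\le\theta<1$. A box has $\theta k$ sides of length
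$3^{1-q}$, and its other sides have length $3^{-q}$. Its squared diameter is therefore
\[ k\,9^{-q}(1+8\theta)=k\,9^{-j/k}\cdot(1+8\theta)9^{-\theta}. \]
The function $(1+8\theta)9^{-\theta}$ is largest when $1+8\theta=8/\ln9$, where it equals
$8\cdot9^{1/8}/(\mathrm{e}\ln9)=1.762\ldots<16/9$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}

Let $N=3^\ell$ satisfy $n\le N<3n$. Label each input point $x$ with the number $t(x)$ of a box of
$C_\ell$ containing it. The tour $H$ visits the points in nondecreasing order of labels, with ties
broken arbitrarily, and then returns to the first point.

Suppose that $y$ immediately follows $x$ in this order. Put $g=t(y)-t(x)$, and let $h\ge0$ be the
least integer with $3^h>g$. Then $h\le\ell$ and $3^h\le3g+1$. The points $x$ and $y$ lie in boxes
$\lfloor t(x)/3^h\rfloor$ and $\lfloor t(y)/3^h\rfloor$ of $C_{\ell-h}$. These boxes are equal or
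consecutive, so they intersect, and Lemma~\ref{lem:diam} gives
\[ |x-y|^k\le\left(\tfrac83\sqrt k\right)^k3^{h-\ell}
   \le\left(\tfrac83\sqrt k\right)^k\cdot\frac{3g+1}{N}. \]
Over the $n-1$ such pairs, the numbers $3g+1$ add up to at most $3N+n\le4N$. The closing edge has
length at most $\sqrt k$. Hence $S_k(H)\le5\left(\frac83\sqrt k\right)^k$.

Building $C_0,\ldots,C_\ell$ takes $O(N)=O(n)$ time. The boxes of $C_\ell$ are the cells of a regular
grid, and we store their numbers in an array indexed by grid position. A cell containing a given
point is found in $O(1)$ time with the floor function, and in $O(\log n)$ time by binary search in
each coordinate without it. A bucket sort of the labels takes $O(n)$ time. \qed

\medskip
This tour satisfies Theorem~\ref{thm:bcd}\,(ii): since $3\sqrt5>2\cdot\frac83$, for $k\ge3$ we have
$\frac23(3\sqrt5)^k>\frac{16}3\left(\frac83\right)^k$. It also attains the bound in~(iv), since
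$\frac83<2.91$. Finally, computing an MST takes $\Omega(n)$ time in either model, and
$\Omega(n\log n)$ time in the algebraic model without the floor function~\cite[Chapter~5]{PS85}.
This gives item~(iii), and Theorem~\ref{thm:bcd} is proved.

\section{Concluding Remarks} \label{sec:remarks}

Deleting an edge of a tour leaves a Hamiltonian path, and the edges of a tour of even order split
into two perfect matchings. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
Any $n\ge2$ points in $[0,1]^k$ have a Hamiltonian path $P$ with $S_k(P)\le(4k+2)k^{k/2}$ and,
if $n$ is even, a perfect matching $M$ with $S_k(M)\le(2k+1)k^{k/2}$.
\end{corollary}

As a path is a tree, this includes the bound $\sqrt k\,(1+o_k(1))$ on the scaled cost of a minimum
spanning tree~\cite[Theorem~1.5]{BCD24}.

\paragraph{A more general version.}
The proof of Theorem~\ref{thm:main} uses only the ball circumscribed about the cube, and only
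two-edge exchanges. Thus, if $X$ lies in a ball of diameter $D$ in $\RR^k$, then
$S_k(H)\le(4k+2)D^k$ for every tour $H$ through $X$ whose sum of squared lengths cannot be lowered
by a $2$-opt move.

\paragraph{Further improvement.}
The revised Bollob\'as--Meir conjecture~\cite{BCD24} asks for a tour with $S_k(H)\le2k^{k/2}$ when
$k\ge4$. Theorem~\ref{thm:main} is a factor $2k+1$ away from this, and it does not recover Gordeev's
unscaled estimate $(2+o_k(1))k^{k/2}$ for large $k$. It would also be interesting to reach the bound
of Theorem~\ref{thm:main} in the running time of Theorem~\ref{thm:fast}.

\end{document}
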